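\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newenvironment{stmt}[1]{\par\bigskip\noindent#1\quad\itshape}{\par\bigskip}
\newenvironment{pf}[1][Proof]{\par\textit{#1.}\ }{\ $\Box$\par\bigskip}

\begin{document}
\begin{center}
\LARGE\bf A Volume Proof of the Rigidity\\
of the Shortest Closed Geodesics\\ in Positive Curvature
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
By estimating the volume of a small ball, we give a short proof that a complete
manifold of sectional curvature $\geq k^2$ whose shortest closed geodesics have
length $2\pi/k$ is a Euclidean sphere.
\end{abstract}

\section{Introduction}

Throughout, $M$ denotes a smooth, complete, connected Riemannian manifold, $d$
its dimension, $K$ its sectional curvature, and $k$ a positive number. Closed
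geodesics are nonconstant and may intersect themselves. When $K\geq k^2$,
classical Morse theory bounds the length of the shortest ones by $2\pi/k$. This
note gives a short proof of the following description of the case of equality,
which was stated by Itokawa and Kobayashi [IK].

\begin{stmt}{\textbf{Main Theorem.}}
Let $K\geq k^2$, and suppose that the least length of a closed geodesic on $M$
is $2\pi/k$. Then $M$ is isometric to the round $d$-sphere $S^d_k$ of radius
$1/k$.
\end{stmt}

Applying this to the universal covering, one obtains, as in [IK],

\begin{stmt}{\textbf{Corollary.}}
Let $K\geq k^2$, and suppose that the least length of a contractible closed
geodesic on $M$ is $2\pi/k$. Then the Riemannian universal covering of $M$ is
$S^d_k$.
\end{stmt}

Two older results reach the same conclusion from a single closed geodesic,
under additional hypotheses. The first concerns pinched metrics. It goes back to
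Tsukamoto [Ts] and Sugimoto [Su], and in the form below it is due to Ballmann,
Thorbergsson and Ziller (see [R1, Theorem 2]).

\begin{stmt}{\textbf{Theorem A.}}
A manifold homeomorphic to $S^d$ with $k^2\leq K\leq 4k^2$ which carries a
closed geodesic of length $2\pi/k$ is isometric to $S^d_k$.
\end{stmt}

The second concerns surfaces.

\begin{stmt}{\textbf{Theorem B} (\textit{Toponogov} [T]).}
A $2$-sphere with $K\geq k^2$ which carries a simple closed geodesic of length
$2\pi/k$ is isometric to $S^2_k$.
\end{stmt}

Apart from [IK], the work closest to ours is that of Rademacher. From a more
general theorem on critical values of homology classes of loops, he deduced

\begin{stmt}{\textbf{Theorem C} (\textit{Rademacher} [R1, Corollary 1]).}
Let $M$ be simply connected with $K\geq k^2$. If the shortest closed geodesics,
or the shortest geodesic loops at some point, have length $2\pi/k$, then $M$ is
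isometric to $S^d_k$.
\end{stmt}

The geodesics of length $2\pi/k$ that occur in this problem are degenerate
critical points of the energy. Both [IK] and [R1] deal with this by building
explicit families of curves, estimating their lengths with the second Rauch
comparison theorem, and shortening them across their corners. In addition, [IK]
uses the Gromoll--Meyer lemma and perturbations of the energy, and [R1] uses
the equality case of the Rauch theorem and identifies the homology classes of
these families.

Our proof needs none of these steps, nor Theorems A--C. Take $k=1$ and fix a
point $p$. Nondegenerate Morse theory shows that almost every point of the ball
$B(p,r)$ is reached from $p$ by a geodesic of index $\leq d-1$ and length
$\geq 2\pi-r$. We bound the volume that such geodesics can cover. As $r\to0$,
only the directions along which the curvature equals $1$ contribute to the
leading term, and each contributes what it does on the sphere. So all directions
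are needed to fill the ball.

Several ingredients are borrowed. The topology in Lemma 1 is that of Lyusternik
and Fet [LF]. Moving an end point to a regular value of $\exp_p$, at the cost of
appending a short segment, is a device used in [R1] and [R2]. Lemma 3(a) is the
Morse--Schoenberg comparison, and Lemma 3(b) is a version with fixed end points
of [IK, Lemma 3]; both are proved below. Integrating the Jacobian of $\exp_p$ in
polar coordinates is Bishop's method [BC, Ch.~11]. What appears to be new is to
use almost all end points near $p$ at once, and to apply this method beyond the
first conjugate locus.

It is asked in [IK] whether a lower bound on the Ricci curvature would suffice.
We do not address this question: Lemma 3 uses the bound in each normal direction
separately.

\section{Preliminaries}

Here we fix notation and state the three classical theorems of Morse theory on
which the proof rests. None of them involves a curvature hypothesis. In this
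section $M$ is compact, $d\geq2$, and $p\in M$.

Let $U$ be the unit sphere of $T_pM$, with its standard measure $\mu$. For
$u\in U$ put $c_u(s):=\exp_p su$. A parallel orthonormal frame identifies normal
vector fields along $c_u$ with $\R^{d-1}$-valued functions. Let $R_u(s)$ be the
symmetric matrix of the curvature operator $v\mapsto R(v,c_u')c_u'$, so that
$\langle R_u(s)v,v\rangle=K(c_u'(s)\wedge v)$ for unit normal vectors $v$. The
\emph{index} of $c_u|_{[0,T]}$ is the index of the quadratic form
\[
 I_T(X):=\int_0^T\bigl(|X'|^2-\langle R_uX,X\rangle\bigr)\,ds,
 \qquad X(0)=X(T)=0 .
\]
Thus indices are always taken with fixed end points.

Let $J_u$ be the matrix solution of $J_u''+R_uJ_u=0$ with $J_u(0)=0$ and
$J_u'(0)=\Id$, and put
\[
 j(u,t):=\det J_u(t).
\]
This function does not depend on the frame and is smooth on $U\times\R$. By the
Gauss lemma, $|j|$ is the absolute Jacobian of the map $(u,t)\mapsto c_u(t)$.

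A number $t>0$ is a \emph{conjugate time} of multiplicity $m\geq1$ if
$\dim\ker J_u(t)=m$. In a basis whose first $m$ vectors span this kernel, $m$
columns of $J_u$ vanish at $t$. Hence \emph{a conjugate time of multiplicity $m$
is a zero of $j(u,\cdot)$ of order at least $m$}. We list the conjugate times,
repeated according to multiplicity, as $t_1(u)\leq t_2(u)\leq\cdots$, with
$t_i(u):=\infty$ if there are fewer than $i$ of them.

\begin{stmt}{\textbf{Theorem D} (Morse index theorem [Mi, \S15]).}
The index of $c_u|_{[0,T]}$ is at least $i$ if and only if $t_i(u)<T$.
\end{stmt}

If $I_T$ is negative definite on a given $i$-dimensional space of functions, it
remains so for nearby $u$. Therefore each set $\{u\in U: t_i(u)<T\}$ is open;
that is, $t_i$ is upper semicontinuous.

By a \emph{path} we mean an absolutely continuous map $\gamma:[0,1]\to M$ of
finite energy $E(\gamma):=\int_0^1|\gamma'|^2\,ds$. A path of constant speed and
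length $L$ has energy $L^2$. Let $\Omega$ be the space of closed paths and
$\Omega_{pq}$ the space of paths from $p$ to $q$, both with the $H^1$ topology.
Their inclusions into the corresponding spaces of continuous paths are homotopy
equivalences. In particular, $\pi_m(\Omega_{pp})\cong\pi_{m+1}(M)$ for $m\geq0$.

The next theorem expresses the fact that, for generic $q$, the space
$\Omega_{pq}$ is built by attaching, in order of length, one $\lambda$-cell for
each geodesic of index $\lambda$. See [Mi, \S\S16, 17], and [K2, Ch.~2] for the
$H^1$ setting.

\begin{stmt}{\textbf{Theorem E} (\textit{Morse}).}
Let $q$ be a regular value of $\exp_p$, and let $a>0$ and $m\geq0$. Only
finitely many geodesics from $p$ to $q$ have length $\leq a$. If all those of
length $\geq a$ have index $>m$, then every continuous map $S^m\to\Omega_{pq}$
is homotopic to a map into $\{E\leq a^2\}$.
\end{stmt}

The last theorem is the basic property of curve shortening, or of the gradient
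flow of $E$. See [K1, \S\S1.4, 2.1].

\begin{stmt}{\textbf{Theorem F} (\textit{Birkhoff, Lyusternik--Fet}).}
Let $b>0$ and $m\geq0$. If $M$ has no closed geodesic of length $\leq b$, then
every continuous map $S^m\to\Omega$ with values in $\{E\leq b^2\}$ is homotopic
in $\Omega$ to a map whose values are constant paths.
\end{stmt}

\section{Proof of the Main Theorem}

If $d=1$, then $M$ is a circle of length $2\pi/k$ and there is nothing to prove.
Let $d\geq2$, and rescale the metric so that $k=1$. Thus $K\geq1$, no closed
geodesic is shorter than $2\pi$, and $M$ is compact by the Bonnet--Myers
theorem. We fix an arbitrary point $p\in M$ and use the notation of \S2. The
absence of short closed geodesics has the following consequence, whose proof is
postponed to \S4.

\begin{stmt}{\textbf{Lemma 1.}}
If $q\neq p$ is a regular value of $\exp_p$, then some geodesic from $p$ to $q$
has index $\leq d-1$ and length $\geq2\pi-\dist(p,q)$.
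\end{stmt}

From it we shall derive

\begin{stmt}{\textbf{Lemma 2.}}
For every $u\in U$, we have $R_u=\Id$ on $[0,2\pi]$.
\end{stmt}

This requires two facts about a single geodesic.

\begin{stmt}{\textbf{Lemma 3.}}
Let $u\in U$.

\textup{(a)} $t_d(u)\leq t_{2d-2}(u)\leq2\pi$.

\textup{(b)} If $t_d(u)=2\pi$, then $R_u=\Id$ on $[0,2\pi]$, and hence
$j(u,t)=\sin^{d-1}t$ on this interval.
\end{stmt}

\begin{pf}
For $x,y\in\R^{d-1}$ put $X(s):=\sin(\pi s/T)\,x+\sin(2\pi s/T)\,y$. Then
\[
 I_T(X)=\frac{\pi^2-T^2}{2T}\,|x|^2+\frac{4\pi^2-T^2}{2T}\,|y|^2
        -\int_0^T\langle(R_u-\Id)X,X\rangle\,ds ,
\]
and the integrand is nonnegative because $K\geq1$.

For every $T>2\pi$, the form $I_T$ is therefore negative definite on this
$(2d-2)$-dimensional space of fields, and Theorem D gives $t_{2d-2}(u)<T$. Since
$d\leq2d-2$, this proves (a).

Now take $T=2\pi$ and suppose that $R_u\not\equiv\Id$ on $[0,2\pi]$. Then there
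is a vector $y_0$ with
\[
 \int_0^{2\pi}\sin^2s\,\langle(R_u-\Id)y_0,y_0\rangle\,ds>0 .
\]
Consider the $d$-dimensional space of fields $X$ with $y\in\R y_0$. If $x\neq0$,
then $I_{2\pi}(X)\leq-\frac{3\pi}{4}|x|^2<0$. If $x=0$ and $y\neq0$, then
$I_{2\pi}(X)<0$ by the choice of $y_0$. So $t_d(u)<2\pi$ by Theorem D, which
proves (b).
\end{pf}

\begin{stmt}{\textbf{Lemma 4.}}
There is a constant $C$ such that $|j(u,t)|\leq C(2\pi-t)^{d-1}$ whenever
$u\in U$ and $0\leq t\leq t_d(u)$.
\end{stmt}

\begin{pf}
Put $f:=j(u,\cdot)$. By Lemma 3(a), the interval $[t,2\pi]$ contains the $d-1$
conjugate times $t_d(u),\dots,t_{2d-2}(u)$. So it contains at least $d-1$ zeros
of $f$, counted with their orders. By Rolle's theorem, each of
$f,f',\dots,f^{(d-2)}$ vanishes somewhere in it. The mean value theorem then
gives
\[
 \max_{[t,2\pi]}|f^{(i)}|\leq(2\pi-t)\max_{[t,2\pi]}|f^{(i+1)}|,
 \qquad 0\leq i\leq d-2 .
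\]
Hence we may take for $C$ the maximum of $|\partial_t^{d-1}j|$ on
$U\times[0,2\pi]$.
\end{pf}

\begin{pf}[Proof of Lemma 2]
Let
\[
 Z:=\{u\in U: t_d(u)=2\pi\}.
\]
By Lemma 3(b), it suffices to show that $Z=U$. By Lemma 3(a), the complement of
$Z$ is the open set $\{t_d<2\pi\}$. So it is enough to prove that
$\mu(Z)\geq\mu(U)$.

Let $0<r<\pi$. By Sard's theorem, Lemma 1 applies to almost every $q$ in the
ball $B(p,r)$. In view of Theorem D, it says that such a $q$ has the form
\[
 q=c_u(t)\qquad\text{with}\qquad u\in U,\quad 2\pi-r\leq t\leq t_d(u).
\]
The pairs $(u,t)$ satisfying these inequalities form a compact set, and the
volume of its image is at most the integral over it of the Jacobian $|j|$.
Therefore
\begin{equation}\label{vol}
 \frac{\vol B(p,r)}{r^d}\leq\int_U h_r\,d\mu,
 \qquad
 h_r(u):=\frac1{r^d}\int_{[2\pi-r,\;t_d(u)]}|j(u,t)|\,dt,
\end{equation}
where the interval of integration is empty if $t_d(u)<2\pi-r$.

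Let $r\to0$. The left side of the inequality tends to the volume of the
Euclidean unit ball, which is $\mu(U)/d$. On the right side, $0\leq h_r\leq C/d$
by Lemma 4. If $u\notin Z$, then $h_r(u)=0$ for all small $r$. If $u\in Z$, then
by Lemma 3(b),
\[
 h_r(u)=\frac1{r^d}\int_0^r\sin^{d-1}s\,ds\longrightarrow\frac1d .
\]
By dominated convergence, \eqref{vol} yields $\mu(U)/d\leq\mu(Z)/d$.
\end{pf}

Lemma 2 at $s=0$ says that $K=1$ on every $2$-plane in $T_pM$. As $p$ was
arbitrary, $M$ has constant curvature $1$, and there is a Riemannian covering
$S^d_1\to M$. If two distinct points had the same image, a shortest arc between
them would project to a noncontractible closed path of energy $\leq\pi^2$. This
contradicts Theorem F with $m=0$ and $b=\pi$. So the covering is an isometry,
and only Lemma 1 remains to be proved.

\section{Proof of Lemma 1}

The curvature bound is not used in this section, except through the compactness
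of $M$. Put $\rho:=\dist(p,q)>0$, and suppose that every geodesic from $p$ to
$q$ of index $\leq d-1$ is shorter than $2\pi-\rho$. There is at least one such
geodesic, namely a minimal one, and by Theorem E there are only finitely many.
So we can choose a number $a$ which exceeds all their lengths and satisfies
$a+\rho<2\pi$. We shall deduce that $\pi_1(M),\dots,\pi_d(M)$ all vanish.

Let $\sigma$ be a minimal geodesic from $q$ to $p$. For $\gamma\in\Omega_{pq}$,
let $\zeta(\gamma)\in\Omega_{pp}$ be the loop that runs through $\gamma$ in time
$a/(a+\rho)$ and then through $\sigma$ in time $\rho/(a+\rho)$, the parameters
being rescaled linearly. The map $\zeta$ is a homotopy equivalence; a homotopy
inverse is given by appending the reverse of $\sigma$. If $E(\gamma)\leq a^2$,
then
\[
 E(\zeta(\gamma))=\frac{a+\rho}{a}\,E(\gamma)+\frac{a+\rho}{\rho}\,\rho^2
 \leq(a+\rho)^2 .
\]

Let $0\leq m\leq d-1$. All geodesics from $p$ to $q$ of length $\geq a$ have
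index $>m$. Hence, by Theorem E and the last inequality, any continuous map
$S^m\to\Omega_{pp}$ is homotopic to a map $F_0:S^m\to\Omega_{pp}$ with values in
$\{E\leq(a+\rho)^2\}$. Since $a+\rho<2\pi$, Theorem F provides a homotopy
$F_t:S^m\to\Omega$, $0\leq t\leq1$, such that each $F_1(x)$ is a constant path.

This homotopy may move the base point, which we correct as follows. Let
\[
 \beta_{x,t}(s):=F_{st}(x)(0),\qquad 0\leq s\leq1,
\]
be the track of the base point up to time $t$. Write $*$ for concatenation and a
bar for reversal. Then
\[
 G_t(x):=\beta_{x,t}*F_t(x)*\overline{\beta_{x,t}}
\]
is a homotopy through continuous loops based at $p$. The map $G_0$ differs from
$F_0$ only by a fixed change of parameter. The loop $G_1(x)$ goes out along
$\beta_{x,1}$, pauses, and returns the same way, so $G_1$ is contracted by
retracting each $\beta_{x,1}$ along itself to $p$. Thus $F_0$ is null-homotopic
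in the space of continuous loops at $p$, and hence in $\Omega_{pp}$.

It follows that $\pi_{m+1}(M)\cong\pi_m(\Omega_{pp})$ is trivial for
$0\leq m\leq d-1$. By the Hurewicz theorem, $H_d(M;\mathbf{Z})=0$. But $M$ is
then a closed simply connected $d$-manifold, so it is orientable and
$H_d(M;\mathbf{Z})\cong\mathbf{Z}$. This contradiction proves Lemma 1, and with
it the Main Theorem. $\Box$

\begin{thebibliography}{MM}
\small
\bibitem[BC]{BC} R. L. Bishop and R. J. Crittenden, \emph{Geometry of
Manifolds}, Academic Press, 1964.

\bibitem[IK]{IK} Y. Itokawa and R. Kobayashi, The length of the shortest closed
geodesics on a positively curved manifold, arXiv:math/0507489 (2005); later
version, arXiv:0805.2793 (2008).

\bibitem[K1]{K1} W. Klingenberg, \emph{Lectures on Closed Geodesics},
Grundlehren Math. Wiss. 230, Springer, 1978.

\bibitem[K2]{K2} W. Klingenberg, \emph{Riemannian Geometry}, 2nd ed.,
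de Gruyter, 1995.

\bibitem[LF]{LF} L. A. Lyusternik and A. I. Fet, Variational problems on closed
manifolds, \emph{Dokl. Akad. Nauk SSSR} 81 (1951), 17--18.

\bibitem[Mi]{Mi} J. Milnor, \emph{Morse Theory}, Ann. of Math. Studies 51,
Princeton Univ. Press, 1963.

\bibitem[R1]{R1} H.-B. Rademacher, Critical values of homology classes of loops
and positive curvature, \emph{J. Differential Geom.} 119 (2021), 141--159;
arXiv:1707.09618.

\bibitem[R2]{R2} H.-B. Rademacher, Upper bounds for the critical values of
homology classes of loops, arXiv:2203.14051 (2022).

\bibitem[Su]{Su} M. Sugimoto, On Riemannian manifolds with a certain closed
geodesic, \emph{T\^ohoku Math. J.} 22 (1970).

\bibitem[T]{T} V. A. Toponogov, Evaluation of the length of a closed geodesic on
a convex surface, \emph{Dokl. Akad. Nauk SSSR} 124 (1959), 282--284.

\bibitem[Ts]{Ts} Y. Tsukamoto, Closed geodesics on certain Riemannian manifolds
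of positive curvature, \emph{T\^ohoku Math. J.} 18 (1966).
\end{thebibliography}
\end{document}
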